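\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\p{\partial}
\def\o{\omega}
\def\ddb{i\partial\bar\partial}
\def\T{\mathbb T}
\def\C{\mathbb C}
\def\h{\mathfrak h}
\def\D{\mathcal D}
\def\Lie{\mathcal L}
\def\Re{{\rm Re}\,}
\def\Aut{{\rm Aut}}
\def\osc{{\rm osc}\,}

\begin{document}

\begin{center}
{\Large \bf Constant Scalar Curvature K\"ahler Metrics\\[4pt] and Eigenvalue Gaps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A K\"ahler class on a compact manifold of dimension $n$ is shown to contain a metric of constant scalar curvature if and only if the first positive eigenvalue of the Cauchy-Riemann operator on vector fields stays away from $0$ whenever the $K$-energy and the $L^p$ norm of the scalar curvature stay bounded, for a fixed $p>n$. This extends a theorem of Guo, Phong, and Sturm from Fano manifolds to all K\"ahler classes, and removes its hypotheses on the Futaki invariant and the Ricci potential. The range $p>n$ is optimal in every class. Extremal metrics are characterized in the same way. The main tool is a Newton flow along which the scalar curvature is transported and decays exponentially.
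\end{abstract}

\section{Introduction}

The existence of a K\"ahler metric of constant scalar curvature (cscK) in a given class is now known to be equivalent to the coercivity of the $K$-energy, by the works of Berman, Darvas, and Lu \cite{BDL} and of Chen and Cheng \cite{CC1,CC2}. The same is true of Calabi's extremal metrics \cite{He,AJL}. A stability condition of a different kind was introduced by Phong and Sturm \cite{PS}, namely a lower bound for the first positive eigenvalue of $\bar\p$ on vector fields. On a Fano manifold with vanishing Futaki invariant, such a bound along the K\"ahler-Ricci flow forces the flow to converge \cite{PSSW,Zh}. Guo, Phong, and Sturm \cite{GPS} turned this into a characterization. They proved that such a manifold is K\"ahler-Einstein if and only if the eigenvalue has a positive lower bound on each of the sets
\[
c_1(X;A)=\{\o\in c_1(X);\ \|u_\o\|_{C^0}+\|\nabla u_\o\|_{C^0}+\|R_\o\|_{C^0}\le A,\ K(\o)\le A\},
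\]
where $u_\o$ is the Ricci potential, $R_\o$ the scalar curvature, and $K$ the $K$-energy.

\smallskip
These sets are modeled on Perelman's estimates, and the proof that a gap implies existence depends on them. Outside the Fano case there is no comparable theory. In particular, the Calabi flow cannot simply replace the K\"ahler-Ricci flow, as a finite time singularity for it has been announced in \cite{OA}. The purpose of this paper is to show that an eigenvalue gap nevertheless characterizes canonical metrics in every K\"ahler class.

\smallskip
Let $X$ be a compact connected K\"ahler manifold of dimension $n$, and let $\Omega$ be a K\"ahler class. We write $\o\in\Omega$ for a smooth K\"ahler metric in $\Omega$, and set $dm_\o=\o^n/\int_X\o^n$. Fix $\o_0\in\Omega$, normalize $K$ by $K(\o_0)=0$, and let $\bar R$ be the average scalar curvature. With $\h=H^0(X,T^{1,0})$, the eigenvalue in question is
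\begin{equation}\label{lambda}
\lambda_\o=\inf_{0\neq V\perp_\o\h}\frac{\|\bar\p V\|^2}{\|V\|^2}
=\inf_{V\notin\h}\frac{\|\bar\p V\|^2}{\inf_{E\in\h}\|V-E\|^2},
\end{equation}
where $V$ is a smooth $(1,0)$ vector field and $\|\cdot\|$ is the $L^2$ norm defined by $\o$ and $dm_\o$. For $1\le p\le\infty$ and $A>0$, set
\begin{equation}
\Omega_p(A)=\{\o\in\Omega;\ \|R_\o-\bar R\|_{L^p(m_\o)}\le A,\ K(\o)\le A\},
\qquad
\lambda_p(\Omega;A)=\inf_{\o\in\Omega_p(A)}\lambda_\o,
\end{equation}
with $\inf\emptyset=+\infty$. Our main result is the following.

\begin{theorem}\label{main}
Let $\Omega$ be a K\"ahler class on a compact K\"ahler manifold of dimension $n$, and let $n<p\le\infty$. Then $\Omega$ contains a cscK metric if and only if $\lambda_p(\Omega;A)>0$ for every $A>0$.
\end{theorem}

No assumption is made on $c_1(X)$, on the automorphism group, or on the Futaki invariant. When $\Omega=c_1(X)$ we have $c_1(X;A)\subset\Omega_p(A+n)$, so the lower bound in Theorem \ref{main} contains that of \cite{GPS}.

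\medskip
If the Futaki invariant does vanish, a single value of $A$ is enough. We state this together with the extremal case. Let $\T$ be a compact torus in the reduced automorphism group $\Aut_r(X)$, and take $\o_0$ to be $\T$-invariant. For a $\T$-invariant $\o\in\Omega$, let $\theta_\o$ be the $L^2$ projection of $R_\o$ on the space of Hamiltonians of elements of ${\rm Lie}\,\T$, constants included. Set $S_\o=R_\o-\theta_\o$. The relative $K$-energy is defined by $K^\T(\o_0)=0$ and $\delta K^\T=-\int_X\delta\varphi\,S_\o\,dm_\o$. Let $\Omega_p^\T(A)$ be the set of $\T$-invariant $\o\in\Omega$ with $\|S_\o\|_{L^p(m_\o)}\le A$ and $K^\T(\o)\le A$, and let $\lambda^\T_p(\Omega;A)$ be the infimum of $\lambda_\o$ over this set. For trivial $\T$ these are the previous notions.

\begin{theorem}\label{one}
Let $n<p\le\infty$. Assume either that {\rm (a)} $\T$ is a maximal compact torus of $\Aut_r(X)$, or that {\rm (b)} $\T$ is trivial and the Futaki invariant of $\Omega$ vanishes. Then the following are equivalent:
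\begin{enumerate}
\item[\rm (i)] $\Omega$ contains an extremal metric in case {\rm (a)}, a cscK metric in case {\rm (b)};
\item[\rm (ii)] $\lambda_p^\T(\Omega;A)>0$ for every $A>0$;
\item[\rm (iii)] $\lambda_p^\T(\Omega;A)>0$ for one $A>0$ such that $\Omega^\T_p(A)$ is not empty.
\end{enumerate}
\end{theorem}

In Theorem \ref{main}, the range of $p$ cannot be enlarged and the bound on $K$ cannot be dropped:

\begin{theorem}\label{sharp}
In every K\"ahler class $\Omega$ on a compact K\"ahler manifold of dimension $n$:
\begin{enumerate}
\item[\rm (i)] there is a sequence $\o_j$ with $\|R_{\o_j}\|_{C^0}$ bounded and $\lambda_{\o_j}\to0$;
\item[\rm (ii)] if $1\le p\le n$, then $\lambda_p(\Omega;A)=0$ for all large $A$.
\end{enumerate}
\end{theorem}

On a Fano manifold, one can instead keep the bound on $u_\o$ and discard those on $\nabla u_\o$ and $R_\o$. As in \cite{GPS}, we normalize $c_1(X)$ so that it contains $Ric(\o)=-\ddb\log\o^n$, and define $u_\o$ by $Ric(\o)-\o=-\ddb u_\o$, $\int_Xe^{-u_\o}dm_\o=1$. Let $1+\mu_\o$ be the smallest eigenvalue greater than $1$ of the $\bar\p$-Laplacian on functions, with respect to the measure $e^{-u_\o}dm_\o$. It is remarked in \cite{GPS} that no direct proof of the equivalence of the gaps for $\lambda_\o$ and $\mu_\o$ seemed to be available. The first part of the next theorem provides one.

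\begin{theorem}\label{fano}
Let $X$ be a Fano manifold. Then for every $\o\in c_1(X)$,
\begin{equation}\label{lm}
e^{-\osc u_\o}\min(1,\mu_\o)\le\lambda_\o\le e^{\osc u_\o}\mu_\o .
\end{equation}
If the Futaki invariant vanishes, then $X$ is K\"ahler-Einstein if and only if, for every $A>0$, $\lambda_\o$ has a positive lower bound on $\{\o\in c_1(X);\ \|u_\o\|_{C^0}\le A,\ K(\o)\le A\}$.
\end{theorem}

A few words about the proofs. That existence implies a gap in Theorem \ref{one} follows from the scheme of \cite{GPS}, combined with coercivity and the estimates of Chen and Cheng, as extended to $L^p$ scalar curvature by Lu and Seyyedali \cite{LS} and by Li, Zhang, and Zheng \cite{LZZ}. The main work lies in the converse. We construct a flow $\o(t)$ which decreases $K^\T$, and along which $S_{\o(t)}$ is a measure preserving rearrangement of $e^{-t}S_{\o(0)}$. Thus it preserves every set $\Omega_p^\T(A)$. Its velocity is obtained by inverting the Lichnerowicz operator. A bound for the inverse requires a Poincar\'e inequality on functions in addition to the gap. We do not assume one, but show that the constant in a weak Poincar\'e inequality grows slowly enough with the entropy for Gronwall's inequality to apply.

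The flow is the continuous Newton method for the moment map of Fujiki and Donaldson \cite{Fj2,D1}. In finite dimensions, a zero of a moment map was obtained from an eigenvalue bound by Donaldson \cite{D2}. In the toric case the flow is a linear path of prescribed scalar curvatures, as in his continuity method \cite{D3}. A different smooth deformation, which decreases the Calabi energy, has recently been constructed by Li and Wang \cite{LW}.

\section{Estimates for metrics in $\Omega$}

In Sections 2--4, $\T$ is as in Theorem \ref{one} and all metrics are $\T$-invariant. We write $\o=\o_0+\ddb\varphi$ with $\sup_X\varphi=0$, and often omit the subindex $\o$. H\"older and Sobolev norms refer to $\o_0$, and $\alpha\in(0,1)$ is fixed. For a complex function $w$, set
\[
\Delta w=g^{j\bar k}w_{j\bar k},\qquad \nabla w=g^{j\bar k}w_{\bar k}\p_j,\qquad \D w=\bar\p\nabla w .
\]
For a $(1,0)$ vector field $Z$, set $\Re Z=\frac12(Z+\bar Z)$. If $E\in\h$, the Hodge decomposition gives
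\begin{equation}\label{hodge}
\iota_E\o=i(\beta_E+\bar\p h_E),\qquad \Lie_E\o=\ddb h_E,
\end{equation}
with $\beta_E$ harmonic. The class $[\beta_E]\in H^{0,1}(X)$ does not depend on $\o\in\Omega$. It vanishes exactly on $\h_r=\nabla(\ker\D)$, the Lie algebra of $\Aut_r(X)$. The Futaki invariant of $E$ is, up to a constant factor, $\int_Xh_E(R-\bar R)\,dm$.

By \cite{FM}, the vector field $\xi=\nabla\theta_\o$ and the range of $\theta_\o$ do not depend on $\o$, and $\theta_\o=\theta_{\o_0}+\xi\varphi$. On invariant functions $\xi=\bar\xi$. Introduce the real operator
\[
Pw=\Delta^2w+R^{j\bar k}w_{j\bar k}+(\Re\xi)w .
\]
The standard formulas for the variation of $R$ and for the Lichnerowicz operator \cite[Chapter 4]{Sz} become, for invariant $\psi$ real and $w$ complex,
\begin{equation}\label{lin}
\delta S(\psi)=-P\psi,\qquad
\D^*\D w=\Delta^2w+\nabla_j(R^{j\bar k}w_{\bar k})=Pw+(\nabla w)S .
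\end{equation}

\subsection{Energy functionals and automorphisms}

Let $F=\log(\o^n/\o_0^n)$ and let $H(\o)=\int_XF\,dm_\o\ge0$ be the entropy. Let $I(\o)=\int_X\varphi\,(dm_{\o_0}-dm_\o)$ and $J(\o)$ be the Aubin-Yau functionals. We recall that $\frac1{n+1}I\le J\le\frac n{n+1}I$ and $\delta(I-J)=-\int_X\varphi\,\Delta\delta\varphi\,dm$. For two metrics $\o$ and $\o'=\o+\ddb\psi$, an integration by parts gives
\begin{equation}\label{dirichlet}
\|\nabla\psi\|_\o^2\le n\int_X\psi\,(dm_\o-dm_{\o'}),
\qquad\hbox{and in particular}\quad \|\nabla\varphi\|^2_\o\le nI(\o).
\end{equation}
We also have, with $C$ independent of $\o$,
\begin{equation}\label{energy}
I(\o)\le\int_X(-\varphi)\,dm_\o\le C(1+H(\o)),\qquad |K^\T(\o)-H(\o)|\le C(1+I(\o)).
\end{equation}
The first estimate follows from Tian's bound $\int_Xe^{-a\varphi}dm_{\o_0}\le C$, valid for some $a>0$ \cite{Ti}, and Jensen's inequality. The second follows from the Chen-Tian formula \cite{Ch} and the uniform bound on $\theta_\o$.

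Let $G$ be the identity component of the centralizer of $\T$ in $\Aut(X)$. Then $S_{\sigma^*\o}=\sigma^*S_\o$ for $\sigma\in G$. The vanishing on unipotent elements in the next lemma goes back to Mabuchi \cite{Ma}. We include an argument valid for any K\"ahler class.

\begin{lemma}\label{futaki}
The functional $K^\T$ is $G$-invariant, and $\int_Xh_ES_\o\,dm_\o=0$ for all $E\in\h$ and all $\o$. In particular $S_\o\perp\ker\D$.
\end{lemma}

{\it Proof.} The difference $\chi(\sigma)=K^\T(\sigma^*\o)-K^\T(\o)$ does not depend on $\o$, and defines a homomorphism $G\to\mathbb R$. Its derivative in the direction $\Re E$ is $-\Re\int_Xh_ES\,dm$. Averaging $E$ over $\T$ does not change $\int_Xh_ES\,dm$. Hence the two assertions are equivalent, and in case (b) they hold by hypothesis.

In case (a), we use that $\Aut_r(X)$ is a linear algebraic group acting meromorphically on $X$, with $\Aut_0(X)/\Aut_r(X)$ compact \cite{Fj1,Li}. The centralizer of $\T$ in $\Aut_r(X)$ is $\T^\C\times U$, with $U$ connected and unipotent. By the definition of $\theta_\o$, we have $\chi=0$ on $\T^\C$. Let $\sigma_t$, $t\in\C$, be a one-parameter subgroup of $U$. The action $\C\times X\to X$ extends meromorphically to $\mathbb P^1\times X$. Resolving its indeterminacy, which lies over $t=\infty$, we find $\sigma_t^*\o_0\le C(1+|t|)^k\o_0$ for some $k$. Thus $H(\sigma_t^*\o_0)\le C\log(2+|t|)$, and (\ref{energy}) gives the same type of bound for $|\chi(\sigma_t)|$. Since $\chi(\sigma_t)$ is real linear in $t$, it vanishes.

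Finally, averaging over $\T$ preserves $[\beta_E]$, so $G$ maps onto $\Aut_0(X)/\Aut_r(X)$, with kernel $\T^\C\times U$. Hence $\chi$ factors through a compact group, and is zero. Q.E.D.

\subsection{A weak Poincar\'e inequality}

The use of an auxiliary Monge-Amp\`ere equation in such inequalities comes from \cite{GPSS,GT}. What matters for us is the dependence of the constant on the entropy.

\begin{lemma}\label{poincare}
There is a constant $C=C(X,\o_0)$ such that, for every $\o\in\Omega$ and every smooth real function $f$,
\[
\inf_{c\in\mathbb R}\int_X|f-c|\,dm_\o\le C\sqrt{1+H(\o)}\ \|\nabla f\|_\o .
\]
\end{lemma}

{\it Proof.} No invariance is needed here. Let $c$ be a median of $f$ for $m_\o$, and let $\epsilon>0$. Since $m_\o(f>c)\le\frac12$, there is a smooth function $\rho$ with $\frac12\le\rho\le\frac32$, $\int_X\rho\,dm_\o=1$, and $\rho=\frac32$ on $\{f\ge c+\epsilon\}$. By Yau's theorem \cite{Y}, there is a metric $\o'=\o_0+\ddb\varphi'$ with $\o'^n=\rho\,\o^n$ and $\sup_X\varphi'=0$. Its entropy satisfies
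\[
H(\o')\le\log\tfrac32+\tfrac32\int_XF_+\,dm_\o\le\log\tfrac32+\tfrac32\big(H(\o)+e^{-1}\big).
\]
Set $\psi=\varphi'-\varphi$. As $\varphi,\varphi'\le0$, the estimates (\ref{dirichlet}) and (\ref{energy}) give
\[
\|\nabla\psi\|_\o^2\le n\int_X(-\varphi)\,dm_\o+n\int_X(-\varphi')\,dm_{\o'}\le C(1+H(\o)).
\]
By the arithmetic-geometric mean inequality, $\Delta\psi\ge n(\rho^{1/n}-1)\ge\log\rho$. Hence, with $\eta=(f-c-\epsilon)_+$,
\[
\log\tfrac32\int_X\eta\,dm_\o\le\int_X\eta\,\Delta\psi\,dm_\o\le\|\nabla f\|\,\|\nabla\psi\| .
\]
Let $\epsilon\to0$, and repeat the argument with $-f$. Q.E.D.

\subsection{Higher order estimates}

\begin{lemma}[\cite{CC1,CC2,LZZ}]\label{CC}
Let $n<p\le\infty$, and assume $H(\o)\le A$ and $\|R_\o\|_{L^p(m_\o)}\le A$. Then $C^{-1}\o_0\le\o\le C\o_0$, with $C=C(A,p,\o_0)$. If $p=\infty$, then also $\|\varphi\|_{W^{4,q}}\le C(A,q,\o_0)$ for every $q<\infty$.
\end{lemma}

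The case $p=\infty$ is the theorem of Chen and Cheng, and the case $p<\infty$, $n\ge2$ is \cite[Theorem 1.1]{LZZ}. For $n=1$ and $p<\infty$ one argues directly from $\Delta_{\o_0}F=R_{\o_0}-R_\o e^F$. By the entropy bound and H\"older's inequality, the right hand side is uniformly integrable. The Brezis-Merle inequality \cite{BM} and $\int_Xe^Fdm_{\o_0}=1$ then bound $e^{|F|}$ in every $L^q$. So the right hand side is bounded in $L^r$ for $1<r<p$, and $F$ is bounded.

\smallskip
The second expression in (\ref{lambda}) shows that uniformly equivalent metrics have comparable eigenvalues (compare \cite[Section 3]{GPS}). Thus the hypotheses of Lemma \ref{CC} imply
\begin{equation}\label{gap}
\lambda_\o\ge c(A,p,\o_0)>0 .
\end{equation}

\begin{lemma}\label{boot}
Consider a family of metrics, uniformly equivalent to $\o_0$, with $\varphi$ bounded in $W^{4,q}$ for every $q<\infty$. Let $\D^*\D w=S$ and $\int_Xw\,dm=0$. Then, uniformly in the family,
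\begin{enumerate}
\item[\rm (i)] $\|w\|_{C^{2,\alpha}}\le C(\|S\|_{C^0}+\|\nabla w\|)$;
\item[\rm (ii)] if $S$ is bounded in $C^{k,\alpha}$ for some $k\ge1$, then $\varphi$ is bounded in $C^{k+4,\alpha}$, and $\|w\|_{C^{k+3,\alpha}}\le C(\|S\|_{C^{k,\alpha}}+\|\nabla w\|)$.
\end{enumerate}
\end{lemma}

{\it Proof.} The metrics are bounded in $C^{1,\alpha}$, and their Ricci tensors in every $L^q$. By (\ref{lin}), $\Delta(\Delta w)=S-\nabla_j(R^{j\bar k}w_{\bar k})$. The $L^q$ estimate for equations in divergence form gives
\[
\|\Delta w\|_{W^{1,q}}\le C(\|S\|_{C^0}+\|w\|_{C^1}).
\]
Take $q$ large. Then (i) follows from the Sobolev embedding, the Schauder estimate, and interpolation of $\|w\|_{C^1}$ between $\|w\|_{C^{2,\alpha}}$ and $\|w\|_{L^2}\le C\|\nabla w\|$.

For (ii), use the two equations
\[
\Delta F={\rm tr}_\o Ric(\o_0)-S-\theta_{\o_0}-\xi\varphi,\qquad \o^n=e^F\o_0^n .
\]
If $\varphi$ is bounded in $C^{j+2,\alpha}$ with $1\le j\le k$, the first bounds $F$ in $C^{j+2,\alpha}$. The second, differentiated once, then bounds $\varphi$ in $C^{j+4,\alpha}$. By induction we reach $C^{k+4,\alpha}$. The coefficients of $\D^*\D$ are now bounded in $C^{k-1,\alpha}$, and the Schauder estimate applies to $w$. Q.E.D.

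\smallskip
The same proof gives the corresponding regularity statements when $\varphi$ and $w$ are only assumed to be in $C^{5,\alpha}$.

\section{A Newton flow for the scalar curvature}

By Lemma \ref{futaki}, for each $\o$ there is an invariant complex function $w$ with
\begin{equation}
\D^*\D w=S_\o .
\end{equation}
Let $E$ be the $L^2$ projection of $\nabla w$ on $\h$, and set
\[
Z=\nabla w-E,\qquad Y=\Re Z,\qquad f=w-h_E .
\]
The vector field $Z=Z_\o$ is invariant, orthogonal to $\h$, and independent of the choice of $w$. It satisfies $Z_{\sigma^*\o}=\sigma^*Z_\o$ for $\sigma\in G$. By (\ref{hodge}), $\iota_Z\o=i(\bar\p f-\beta_E)$, and the two terms are orthogonal. By Lemma \ref{futaki}, $\|\D w\|^2=\int_XS\bar w\,dm=\int_XS\bar f\,dm$. Therefore
\begin{equation}\label{basic}
\|\nabla\Re f\|\le\|\nabla f\|\le\|Z\|,\qquad
\lambda_\o\|Z\|^2\le\|\bar\p Z\|^2=\int_XS\,\Re f\,dm .
\end{equation}
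We consider the flow
\begin{equation}\label{flow}
\p_t\o=\Lie_Y\o=\ddb\,\Re f .
\end{equation}
A solution means a $C^1$ path of smooth invariant metrics. We work with complex $w$ because the complex kernel of $\D$ has constant dimension, whereas the dimension of its real kernel jumps with $\o$.

\begin{lemma}\label{transport}
Let $\o(t)$ solve {\rm(\ref{flow})}, and let $\Phi_t$ be the flow of $-Y$. Then
\begin{equation}\label{decay}
\Phi_t^*\o(t)=\o(0),\qquad S_{\o(t)}\circ\Phi_t=e^{-t}S_{\o(0)},\qquad \frac d{dt}K^\T=-\|\bar\p Z\|^2 .
\end{equation}
In particular, the flow preserves $\Omega^\T_p(A)$ for every $p$ and $A$.
\end{lemma}

{\it Proof.} The first identity is a restatement of (\ref{flow}), and the third follows from (\ref{basic}). Since $P$ is real, (\ref{lin}) gives
\[
\delta S(\Re w)=-\Re Pw=-S+(\Re\nabla w)S .
\]
The vector field $\Re E$ generates a subgroup of $G$, so $\delta S(\Re h_E)=(\Re E)S$. Subtracting, we obtain $\p_tS=-S+YS$, which is the second identity. Q.E.D.

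\smallskip
We shall use the following standard estimate, obtained by integrating along the flow lines of a real vector field $Y$. If $\p_ts=Ys-s+b$ and $k\ge1$, then
\begin{equation}\label{char}
e^t\|s(t)\|_{C^{k,\alpha}}\le C\Big(\|s(0)\|_{C^{k,\alpha}}+\int_0^te^{t'}\|b(t')\|_{C^{k,\alpha}}dt'\Big),
\end{equation}
where $C$ depends only on $k$, $\alpha$, $\o_0$, and an upper bound for $\int_0^t\|Y\|_{C^{k,\alpha}}dt'$.

\subsection{Short time existence}

The operator $\D^*\D$ involves $\nabla R$, so (\ref{flow}) loses a derivative when viewed as an ordinary differential equation. We recover it by treating $S$ as a separate unknown, which solves a transport equation.

\begin{lemma}\label{short}
For every invariant initial metric, {\rm(\ref{flow})} has a solution on some interval $[0,t_0]$.
\end{lemma}

{\it Proof.} In this proof $\varphi$ denotes an unnormalized potential relative to the initial metric, $S_0$ is the initial value of $S$, and all functions are invariant. Let $\pi_\varphi$ be the $L^2(m_{\o_\varphi})$ projection on $\ker\D_\varphi$. This kernel consists of the functions $h+(\nabla_0h)\varphi$ with $h\in\ker\D_0$, so $\pi_\varphi$ depends smoothly on $\varphi$. For real $(\varphi,s)\in C^{5,\alpha}\times C^{2,\alpha}$, define
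\[
Q_{\varphi,s}:C^{5,\alpha}(X,\C)\to C^{1,\alpha}(X,\C),\qquad
Q_{\varphi,s}w=P_\varphi w+(\nabla_\varphi w)s+\pi_\varphi w .
\]
This operator depends smoothly on $(\varphi,s)$. At $(0,S_0)$ it equals $\D^*\D+\pi$, which is invertible. Hence, on a small closed ball $B$ around $(0,S_0)$, the maps
\[
w=Q_{\varphi,s}^{-1}s\in C^{5,\alpha},\qquad W=\Re\nabla_\varphi w\in C^{3,\alpha}
\]
are bounded and Lipschitz.

\smallskip
{\it Step 1.} Given a continuous path $(\varphi,s):[0,t_0]\to B$, define a new path by
\[
\p_t\tilde\varphi=\Re w,\qquad \p_t\tilde s=W\tilde s-\tilde s,\qquad (\tilde\varphi,\tilde s)(0)=(0,S_0).
\]
By (\ref{char}), $\tilde s$ is bounded in $C^{3,\alpha}$, so $\p_t\tilde s$ is bounded in $C^{2,\alpha}$. Thus the new path is Lipschitz in $t$, and lies in $B$ if $t_0$ is small. For two given paths, $\tilde s_1-\tilde s_2$ solves the transport equation for $W_1$ with $b=(W_1-W_2)\tilde s_2$. By (\ref{char}) again,
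\[
\|\tilde s_1-\tilde s_2\|_{C^{2,\alpha}}\le Ct_0\sup_t\|W_1-W_2\|_{C^{2,\alpha}} .
\]
The analogous estimate for $\tilde\varphi_1-\tilde\varphi_2$ is immediate. So for small $t_0$ we have a contraction, with a fixed point $(\varphi,s)$.

\smallskip
{\it Step 2.} We claim that $v=S_\varphi-s$ vanishes. By (\ref{lin}) and $Qw=s$,
\[
\p_tS_\varphi=-\Re Pw=-s+Ws+\Re\pi w,\qquad\hbox{so}\quad \p_tv=\Re\pi w .
\]
The equation $Qw=s$ can also be written as $\D^*\D w-(\nabla w)v+\pi w=S_\varphi-v$. We have $\pi\D^*\D w=0$, and $\pi S_\varphi=0$ by Lemma \ref{futaki}. Both identities extend from smooth to $C^{5,\alpha}$ data by approximation in $C^5$. Hence $\pi w=\pi((\nabla w)v-v)$, and $\|\p_tv\|_{C^1}\le C\|v\|_{C^1}$. Since $v(0)=0$, the claim follows. Consequently $\pi w=0$ and $\D^*\D w=S_\varphi$.

\smallskip
{\it Step 3.} Suppose that $S_\varphi$ is bounded in $C^{k,\alpha}$ on $[0,t_0]$, as is the case for $k=2$. By Lemma \ref{boot}, $\varphi$ is bounded in $C^{k+4,\alpha}$ and $W$ in $C^{k+2,\alpha}$. By (\ref{char}), $S_\varphi=s$ is then bounded in $C^{k+2,\alpha}$. By induction and interpolation, $\varphi$ is a $C^1$ path of smooth potentials on all of $[0,t_0]$.

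We have solved $\p_t\o_\varphi=\Lie_{\Re\nabla w}\o_\varphi$. Let $E_t$ be the projection of $\nabla w$ on $\h$, and let $\sigma_t\in G$ be the flow of $-\Re E_t$. Then $\sigma_t^*\o_{\varphi(t)}$ solves (\ref{flow}). Q.E.D.

\subsection{Convergence}

Uniqueness will not be needed. By Lemma \ref{short}, every initial metric admits a solution on an interval $[0,t_*)$ which cannot be extended.

\begin{lemma}\label{conv}
Let $\o(t)$, $0\le t<t_*$, be such a solution, and assume that
\begin{equation}\label{osgood}
\int_0^{t_*}\frac{e^{-t}}{\lambda_{\o(t)}}\,dt<\infty .
\end{equation}
Then $t_*=\infty$, and $\o(t)$ converges exponentially fast in $C^\infty$ to a metric with $S=0$.
\end{lemma}

{\it Proof.} Constants may depend on $\o(0)$ and on the integral (\ref{osgood}), but not on $t$.

\smallskip
{\it Step 1: the entropy.} By (\ref{decay}), $\|S\|_{C^0}\le Ce^{-t}$. Since $\int_XS\,dm=0$, we may subtract any constant from $\Re f$ in (\ref{basic}). Lemma \ref{poincare} then gives $\lambda_\o\|Z\|^2\le Ce^{-t}\sqrt{1+H}\,\|Z\|$, that is,
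\begin{equation}\label{speed}
\|Z\|\le C\,\frac{e^{-t}}{\lambda_\o}\sqrt{1+H} .
\end{equation}
Set $y=1+I-J$. As $K^\T$ decreases, (\ref{energy}) implies $1+H\le Cy$. By (\ref{dirichlet}), (\ref{basic}), and (\ref{speed}),
\[
\frac{dy}{dt}=-\int_X\varphi\,\Delta\Re f\,dm\le\|\nabla\varphi\|\,\|Z\|\le C\,\frac{e^{-t}}{\lambda_\o}\,y .
\]
Hence $y$ and $H$ are bounded on $[0,t_*)$.

\smallskip
{\it Step 2: the velocity in $L^2$.} The scalar curvature $R=S+\theta$ is bounded. By Lemma \ref{CC}, the metrics $\o(t)$ satisfy the hypotheses of Lemma \ref{boot}. By (\ref{gap}) and (\ref{speed}), $\|Z\|\le Ce^{-t}$.

Fix a complement $\h'$ of $\h_r$ in $\h$, consisting of invariant vector fields. Adding to $w$ an element of $\ker\D$, we can arrange that $E\in\h'$ and $\int_Xw\,dm=0$. The map $E\mapsto[\iota_E\o]\in H^{0,1}(X)$ is injective on $\h'$ and independent of $t$, and $[\iota_E\o]=-[\iota_Z\o]$. So every norm of $E$ is at most $C\|Z\|$, and
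\[
\|\nabla w\|\le\|Z\|+\|E\|\le Ce^{-t}.
\]

{\it Step 3: higher derivatives.} Lemma \ref{boot}(i) gives $\|Y\|_{C^{1,\alpha}}\le Ce^{-t}$. Suppose that $\|Y\|_{C^{k,\alpha}}\le Ce^{-t}$ for some $k\ge1$. This is integrable in $t$, so (\ref{char}) gives $\|S\|_{C^{k,\alpha}}\le Ce^{-t}$. By Lemma \ref{boot}(ii), $\varphi$ is bounded in $C^{k+4,\alpha}$ and $\|Y\|_{C^{k+2,\alpha}}\le Ce^{-t}$. By induction, $\|\p_t\o\|_{C^k}\le C_ke^{-t}$ for all $k$.

Thus $\o(t)$ converges smoothly as $t\to t_*$, and the limit is a K\"ahler metric since $\o(t)\ge C^{-1}\o_0$. If $t_*$ were finite, Lemma \ref{short} would extend the solution. So $t_*=\infty$, and the limit has $S=0$ by (\ref{decay}). Q.E.D.

\section{Proof of Theorem 2}

It is clear that (ii) implies (iii). Assume (iii), and start the flow (\ref{flow}) at a point of $\Omega_p^\T(A)$. By Lemma \ref{transport} it remains in this set, so $\lambda_{\o(t)}\ge\lambda_p^\T(\Omega;A)>0$ and (\ref{osgood}) holds. Lemma \ref{conv} produces a metric with $R=\theta$. This metric is extremal, and it is cscK in case (b). This proves (i).

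\smallskip
Now assume (i). In case (a), Calabi's theorem \cite{Ca} allows us to move the extremal metric by an automorphism so that it is $\T$-invariant. The coercivity theorem, which is \cite[Theorem 1]{AJL} in case (a) and is proved in \cite{BDL} in case (b), gives $\delta,C>0$ such that
\begin{equation}\label{coercive}
K^\T(\o)\ge\delta\inf_{\sigma\in G}J(\sigma^*\o)-C
\end{equation}
for all invariant $\o\in\Omega$. Let $\o\in\Omega_p^\T(A)$. The action of $G$ preserves $\lambda_\o$ and $\|S_\o\|_{L^p(m_\o)}$, and it preserves $K^\T$ by Lemma \ref{futaki}. We may therefore assume that $J(\o)\le C(A)$. By (\ref{energy}), $H(\o)\le C(A)$. Since $\theta_\o$ is uniformly bounded, so is $\|R_\o\|_{L^p(m_\o)}$. Now (\ref{gap}) gives (ii). The proof of Theorem \ref{one} is complete.

\section{Proof of Theorems 1 and 3}

We begin with Theorem \ref{sharp}. The idea is to insert long thin necks in a coordinate ball, by means of the momentum construction \cite{HS}.

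\smallskip
In suitable coordinates near a point, $\o_0=\ddb(|z|^2+O(|z|^3))$. Cutting off the error term at a small scale, we obtain $\o_1\in\Omega$ which equals $\ddb|z|^2$ on a ball. Let $N=\dim\h+1$. Fix a smooth function $a:\mathbb R\to[0,1]$, equal to $1$ outside $[1,N+3]$ and vanishing exactly at $2,3,\dots,N+2$. For $r>0$ small and $0<\epsilon<\frac14$, set
\[
\Theta(\tau)=\tau\big(\epsilon^2+(1-\epsilon^2)\,a(\tau/r)\big).
\]
Let $x=\log|z|^2$. Define $\tau(x)$ and $\Psi(x)$ by $\tau'=\Theta(\tau)$ and $\Psi'=\tau$, with $\tau=\Psi=e^x$ for $e^x\ge(N+3)r$. Since $\Theta=\tau$ for $\tau\le r$, the function $\Psi$ is affine in $|z|^2$ near $z=0$. Hence
\[
\o_{r,\epsilon}=\o_1+\ddb(\Psi-|z|^2)
\]
is a smooth metric in $\Omega$, equal to $\o_1$ outside the ball $|z|^2\le(N+3)r$. On this ball $\det g=e^{-nx}\tau^{n-1}\Theta$, the measure $dm$ pushes forward to $c\,\tau^{n-1}d\tau$ with $c$ a fixed constant, and
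\begin{equation}\label{ansatz}
\nabla\tau=\sum_k z^k\p_k,\qquad |\nabla\tau|^2=\Theta,\qquad
R=\tau^{1-n}\frac{d^2}{d\tau^2}\big(\tau^{n-1}(\tau-\Theta)\big).
\end{equation}

\begin{lemma}\label{neck}
With $C$ independent of $r$ and $\epsilon$, the metric $\o=\o_{r,\epsilon}$ satisfies
\[
\|R_\o\|_{C^0}\le\frac Cr,\qquad \|R_\o\|_{L^n(m_\o)}\le C,\qquad
K(\o)\le C+C\,\frac{r^n}{\epsilon^2},\qquad \lambda_\o\le C\,\frac{\epsilon^3}r .
\]
\end{lemma}

{\it Proof.} By (\ref{ansatz}), $|R|\le C/r$ on the ball, which has measure at most $Cr^n$. This gives the first two bounds.

Next, let $v(\tau)$ be the solution of $v''=\Theta^{-1}-\tau^{-1}\ge0$ which vanishes for large $\tau$. It is affine near $0$. The Legendre transform of $\Psi$ is $\tau\log\tau-\tau+v$. Replacing $v$ by $\kappa v$, $0\le\kappa\le1$, gives a path from $\o_1$ to $\o$, with profiles $\Theta_\kappa$ satisfying $0<\Theta_\kappa\le\tau$, and with $\p_\kappa\Psi_\kappa=-v$. By (\ref{ansatz}) and two integrations by parts,
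\[
\frac{dK}{d\kappa}=c\int_0^\infty v\,(R_\kappa-\bar R)\,\tau^{n-1}d\tau
=c\int_0^\infty v''\Big(\tau^{n-1}(\tau-\Theta_\kappa)-\frac{\bar R\,\tau^{n+1}}{n(n+1)}\Big)d\tau .
\]
The function $v''$ is supported in $[r,(N+3)r]$ and is at most $(\epsilon^2\tau)^{-1}$. The third bound follows.

Finally, for $1\le j\le N$, choose a smooth function $\eta_j(\tau)$ supported in the open interval $((j+1)r,(j+2)r)$, equal to $1$ at distance at least $\epsilon r$ from the endpoints, and with $|\eta_j'|\le C/(\epsilon r)$. As $a\ge0$ is smooth and vanishes at $j+1$ and $j+2$, we have $\Theta\le C\epsilon^2r$ on the support of $\eta_j'$. Since $\nabla\tau$ is holomorphic, the vector fields $V_j=\eta_j(\tau)\nabla\tau$ satisfy
\[
\|\bar\p V_j\|^2=c\int(\eta_j')^2\Theta^2\tau^{n-1}d\tau\le C\epsilon^3r^n,\qquad
\|V_j\|^2=c\int\eta_j^2\,\Theta\,\tau^{n-1}d\tau\ge C^{-1}r^{n+1}.
\]
They have disjoint supports, and $N>\dim\h$. So a nonzero linear combination of them is orthogonal to $\h$, and its Rayleigh quotient is at most $C\epsilon^3/r$. Q.E.D.

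\medskip
Fixing $r$ and letting $\epsilon\to0$, we obtain part (i) of Theorem \ref{sharp}. If instead $\epsilon=\sqrt r$ and $r\to0$, then $K$ and $\|R\|_{L^n}$ remain bounded, while $\lambda\le C\sqrt r$. This proves part (ii).

\medskip
We turn to Theorem \ref{main}. If $\Omega$ contains a cscK metric, its Futaki invariant vanishes, and the gaps are positive by case (b) of Theorem \ref{one}.

Conversely, assume that $\lambda_p(\Omega;A)>0$ for every $A$. Suppose that the Futaki invariant does not vanish. Then there is a real one-parameter group of automorphisms $\sigma_t$ and a constant $b\ne0$ such that $K(\sigma_t^*\o)=K(\o)+bt$ for all $\o\in\Omega$. Let $\o_j$ be the sequence in Theorem \ref{sharp}(i), and choose $t_j$ with $K(\sigma_{t_j}^*\o_j)\le0$. The metrics $\sigma_{t_j}^*\o_j$ lie in a fixed set $\Omega_p(A)$, and their eigenvalues $\lambda_{\o_j}$ tend to $0$. This is a contradiction. So the Futaki invariant vanishes, and case (b) of Theorem \ref{one} provides a cscK metric. The proof of Theorem \ref{main} is complete.

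\section{Proof of Theorem 4}

In this section $X$ is Fano, and all norms and adjoints are taken with respect to $d\nu=e^{-u_\o}dm_\o$. The local density of this measure, also denoted by $\nu$, satisfies $-\p_j\p_{\bar k}\log\nu=g_{j\bar k}$. For a $(0,q)$-form $\gamma$, the Bochner-Kodaira formula reads
\begin{equation}\label{BK}
\langle\Box\gamma,\gamma\rangle=\|\bar\nabla\gamma\|^2+q\|\gamma\|^2,\qquad \Box=\bar\p\bar\p^*+\bar\p^*\bar\p ,
\end{equation}
where $\bar\nabla$ is the $(0,1)$ part of the covariant derivative. See \cite[Theorem 6.2]{Fu} for its consequences for the spectrum. On functions, $\Box$ has the simple eigenvalue $0$, then the eigenvalue $1$ with multiplicity $\dim\h$, and then $1+\mu_\o$.

\smallskip
Let $\tilde\lambda$ be defined as in (\ref{lambda}), using $d\nu$. The second expression in (\ref{lambda}) shows that $\tilde\lambda$ and $\lambda_\o$ differ by a factor of at most $e^{\osc u_\o}$. If $\gamma=\iota_V\o$, then $\|\bar\nabla\gamma\|=\|\bar\p V\|$. So by (\ref{BK}), $1+\tilde\lambda$ is the smallest eigenvalue greater than $1$ of $\Box$ on $(0,1)$-forms. Applying $\bar\p$ to an eigenfunction shows that $\tilde\lambda\le\mu_\o$. Conversely, let $\Box\gamma=(1+\tilde\lambda)\gamma$ with $\gamma\neq0$. If $\bar\p\gamma\ne0$, it is an eigenform of degree $2$, and (\ref{BK}) gives $\tilde\lambda\ge1$. Otherwise $\bar\p^*\gamma$ is a nonzero eigenfunction, and $\tilde\lambda\ge\mu_\o$. This proves (\ref{lm}).

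\begin{lemma}\label{mu}
If $\o$ and $\o'=\o+\ddb\psi$ are metrics in $c_1(X)$, then
\[
1+\mu_{\o'}^{-1}\le e^{2\,\osc\psi}\,(1+\mu_\o^{-1}).
\]
\end{lemma}

{\it Proof.} Along $\o+t\,\ddb\psi$, the measure is a constant multiple of $e^{-t\psi}d\nu$. The multiplicities of the eigenvalues $0$ and $1$ are constant. By analytic perturbation theory, $\Lambda=1+\mu$ is continuous and piecewise analytic in $t$. Except at finitely many times, there is an eigenfunction $f$ with $\|f\|=1$ such that, with $V=\nabla f$,
\begin{equation}\label{HF}
\dot\Lambda=-\int_X\Big(\psi_{j\bar k}V^j\overline{V^k}+\psi\,(|V|^2-\Lambda|f|^2)\Big)d\nu .
\end{equation}
We have $\nu^{-1}\p_j(\nu V^j)=-\Lambda f$, and $\bar\p V$ is symmetric once its index is lowered. Using also $-\p_j\p_{\bar k}\log\nu=g_{j\bar k}$, we compute
\begin{align*}
\nu^{-1}\p_{\bar k}\p_j\big(\nu V^j\overline{V^k}\big)
&=\nu^{-1}\p_{\bar k}\big(\nu\,(-\Lambda f\,\overline{V^k}+V^j\p_j\overline{V^k})\big)\\
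&=\big(\Lambda^2|f|^2-\Lambda|V|^2\big)+\big(|\bar\p V|^2-\Lambda|V|^2+|V|^2\big).
\end{align*}
Since $\|V\|^2=\Lambda$, integrating this identity gives $\|\bar\p V\|^2=\Lambda\mu$. Integrating by parts in (\ref{HF}) gives
\[
\dot\mu=\int_X\psi\,\Big(2\mu|V|^2-\big(\Lambda\mu|f|^2+|\bar\p V|^2\big)\Big)d\nu .
\]
The factor multiplying $\psi$ is a difference of two non-negative densities, each of mass $2\Lambda\mu$. Hence $|\dot\mu|\le2\mu(1+\mu)\,\osc\psi$, which is the same as $|\frac d{dt}\log(1+\mu^{-1})|\le2\,\osc\psi$. Q.E.D.

\medskip
Suppose now that $\o_0$ is K\"ahler-Einstein, and that $\|u_\o\|_{C^0}\le A$ and $K(\o)\le A$. The $C^0$ estimate in \cite[Lemma 1]{GPS} uses only these two bounds, as we recall. By (\ref{coercive}), we may assume after an automorphism that $J(\o)\le C$. On such a set of potentials, normalized by $\sup_X\varphi=0$, the uniform Skoda theorem \cite{Ze} bounds $\int_Xe^{-2\varphi}dm_{\o_0}$. We have $\o^n=e^{u_\o-\varphi+c}\o_0^n$ with $c\le0$, so Ko{\l}odziej's estimate \cite{Ko} gives $\osc\varphi\le C(A)$. Lemma \ref{mu} now bounds $\mu_\o$ from below, and (\ref{lm}) does the same for $\lambda_\o$.

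The converse follows from \cite[Theorem 1]{GPS}, since our sets contain the sets $c_1(X;A)$. The proof of Theorem \ref{fano} is complete.

\section{Further remarks}

Lemma \ref{conv} allows the gap to close slowly. By (\ref{decay}), condition (iii) in Theorem \ref{one} can be replaced by the inequality $\lambda_\o\ge c\,\|S_\o\|_{L^p(m_\o)}^\gamma$ on one non-empty set $\Omega^\T_p(A)$, for some $c>0$ and $0\le\gamma<1$. The proof also shows that, when (i) holds, the flow (\ref{flow}) converges exponentially from every invariant initial metric.

\smallskip
Although Theorem \ref{sharp}(i) shows that the bound on $K$ is needed for large $A$, it is superfluous for small $A$. Indeed, assume that the Futaki invariant vanishes. Then $\Omega$ contains a cscK metric if and only if, for some $a>0$, the set
\[
\{\o\in\Omega;\ \|R_\o-\bar R\|_{C^0}\le a\}
\]
is non-empty and $\lambda_\o$ has a positive lower bound on it. The condition is sufficient because the flow preserves this set. For the necessity, take $\o_0$ to be cscK, and let $d(\o)$ be the infimum over $\sigma\in\Aut_0(X)$ of the distance $d_1(\o_0,\sigma^*\o)$ of \cite{Da}. Coercivity \cite{BDL} can be written as $K\ge\delta'd-C$ with $\delta'>0$. The convexity of $K$ along geodesics \cite[Lemma 3.5]{BB} gives $K\le a\,d$ on the above set. If $a<\delta'$, then $K$ is bounded there, and Theorem \ref{main} applies.

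\smallskip
We have not determined the largest admissible $a$. Nor do we know whether a gap along a single arbitrary sequence with $\|R_{\o_j}-\bar R\|_{C^0}\to0$ already implies the existence of a cscK metric.

\end{document}
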